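\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Dout}{D^{\mathrm{out}}}
\newcommand{\Din}{D^{\mathrm{in}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Zeta-equivalence of digraphs: A proof by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Herbrich's two theorems that
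characterize zeta-equivalence of digraphs and of graphs. The zeta function
and the characteristic polynomials of invaded digraphs both arise by gluing
a fixed matrix onto every edge, so one Schur complement evaluates them all.
The passage from the zeta function to the generalized characteristic
polynomial becomes the inversion of a $2\times2$ matrix, and graphs are
covered by the same argument once their edges are oriented. The proof also
shows that the spectrum of a single subdivision decides zeta-equivalence of
graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent We consider finite digraphs, and call them simple if they have
neither loops nor parallel edges. A digraph $G$ has $n_G\geq1$ vertices,
$m_G$ edges, an adjacency matrix $A_G$, diagonal matrices $\Dout_G$ and
$\Din_G$ of out-degrees and in-degrees, and a characteristic polynomial
$\chi_G(x)=\det(xI-A_G)$. A graph is a digraph with $A_G=A_G^T$, in which
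case we write $D_G$ for both degree matrices. The following notions are
those of Herbrich~\cite{Her14}.

\begin{defn}\label{def:eta}
For $X=\smat{t_\up}{u_\up}{u_\dn}{t_\dn}$, the generalized characteristic
polynomial of $G$ is
\[
\eta_G(x,X)=\det(xI+t_\up\Dout_G+t_\dn\Din_G+u_\up A_G+u_\dn A_G^T).
\]
We also use its specialization $\bar\eta_G(x,t,u)=\det(xI+t\Dout_G+uA_G)$.
\end{defn}

Both polynomials are homogeneous of degree $n_G$, and both specialize to
$\chi_G$. For graphs, $\bar\eta_G$ appears in~\cite{CDS80}.

If $G$ is simple, we form $G_\updownarrow$ by adding a new edge
$\bar e=(w,v)$ for each edge $e=(v,w)$, and we put $\bar{\bar e}=e$. Old
edges have direction $\up$ and new edges have direction $\dn$. Let
$\gamma=(e_1,\ldots,e_\ell)$ be a closed walk in $G_\updownarrow$, with
indices read modulo its length $|\gamma|=\ell$. For $d\in\{\up,\dn\}$, let
$|\gamma|_d$ count the indices $i$ for which $e_i$ has direction $d$, and
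let $b_d(\gamma)$ count those for which moreover $e_{i+1}=\bar e_i$. Since
$G$ is simple, $b_\up$ and $b_\dn$ are the bump counts $b_{\up\dn}$ and
$b_{\dn\up}$ of~\cite{Her14}. For a closed walk in a simple graph,
$b(\gamma)$ counts the $i$ for which $e_{i+1}$ is the reverse of $e_i$.
A closed walk is primitive if it is not a power of a shorter one, and a
cycle is a closed walk up to rotation.

\begin{defn}\label{def:zeta}
The reversing zeta function of a simple digraph and the outgoing zeta
function of a simple graph are
\[
\zeta^{\up\dn}_G(t_\up,t_\dn,u_\up,u_\dn)=\prod_{[\gamma]}
\frac{1}{1-t_\up^{b_\up(\gamma)}t_\dn^{b_\dn(\gamma)}
u_\up^{|\gamma|_\up}u_\dn^{|\gamma|_\dn}},
\qquad
\zeta^{\up\up}_G(t,u)=\prod_{[\gamma]}\frac{1}{1-t^{b(\gamma)}u^{|\gamma|}},
\]
where $[\gamma]$ runs over the primitive cycles of $G_\updownarrow$ and of
$G$, respectively.
\end{defn}

The products converge absolutely near the origin, and we identify them with
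their power series. The function $\zeta^{\up\up}_G$ is due to
Bartholdi~\cite{Bar99}, who extended the determinant formula of
Ihara~\cite{Iha66} and Bass~\cite{Bas92} to it. Its relation to $\bar\eta_G$
is used in~\cite{KKL07,DM14}.

An invader is a digraph $S$ with an ordered pair of distinct native vertices,
which we always list first. The invaded digraph $S\succ G$ has a copy of $S$
in place of each edge $(v,w)$ of $G$, with $v$ and $w$ serving as the native
vertices. An invader is symmetric if one of its automorphisms swaps the
native vertices. For symmetric $S$ and a simple graph $G$, the digraph
$S\succeq G$ has one copy of $S$ in place of each undirected edge.

\begin{defn}
The Markov chain function of a graph $G$ is the rational function
\[
\mu_G(x,a,b)=\det\bigl(xI+((a+b)I+D_G)^{-1}(A_G+aI)\bigr).
\]
\end{defn}

We prove the two main theorems of~\cite{Her14}. Pairs that satisfy their
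conditions are called zeta-equivalent.

\begin{thm}[Herbrich]\label{thm:di}
For simple digraphs $G$ and $G'$ with equally many vertices, these conditions
are equivalent:
\begin{enumerate}
\item $\zeta^{\up\dn}_G=\zeta^{\up\dn}_{G'}$,
\item $\eta_G=\eta_{G'}$,
\item $\eta_{S\succ G}=\eta_{S\succ G'}$ for all invaders $S$,
\item $\chi_{S\succ G}=\chi_{S\succ G'}$ for all invaders $S$,
\item $\chi_{S\succ G}=\chi_{S\succ G'}$ whenever
$A_S\in\ZZ_{>0}^{2\times2}$.
\end{enumerate}
\end{thm}

\begin{thm}[Herbrich]\label{thm:un}
For simple graphs $G$ and $G'$ with equally many vertices, these conditions
are equivalent:
\begin{enumerate}
\item $\zeta^{\up\up}_G=\zeta^{\up\up}_{G'}$,
\item $\mu_G=\mu_{G'}$,
\item $\mu_G(\cdot,\cdot,c)=\mu_{G'}(\cdot,\cdot,c)$ for some $c\in\CC$,
\item $\bar\eta_G=\bar\eta_{G'}$,
\item $\bar\eta_{S\succeq G}=\bar\eta_{S\succeq G'}$ for all symmetric
invaders $S$,
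\item $\chi_{S\succeq G}=\chi_{S\succeq G'}$ for all symmetric invaders $S$,
\item $\chi_{S\succeq G}=\chi_{S\succeq G'}$ whenever $S$ is an undirected
path with native endpoints,
\item $\chi_{S\succeq G}=\chi_{S\succeq G'}$ whenever $A_S=\smat k11k$ with
$k\in\ZZ_{>0}$,
\item $\chi_{S\succeq G}=\chi_{S\succeq G'}$ whenever $A_S=\smat 1kk1$ with
$k\in\ZZ_{>0}$.
\end{enumerate}
\end{thm}

The only earlier proof of these theorems that we know is the original one.
It uses Lyndon words and Amitsur's identity, two computations with bump
matrices for the two zeta functions, and a further block computation for
$\chi_{S\succ G}$. It reaches $\eta_{S\succ G}$ through a second invasion and
interpolation, and treats invasions of graphs by analogy. Here, a trace count
replaces Amitsur's identity, Lemma~\ref{lem:glue} replaces all three
computations and yields $\eta_{S\succ G}$ directly, and both theorems are
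proved at once. We also supply two steps that \cite{Her14} leaves to the
reader, namely, the recovery of $m_G$ and $\eta_G$ from the zeta function,
and the implication (7)$\Rightarrow$(4) in Theorem~\ref{thm:un}. For the
latter, one path turns out to suffice, which we have not seen stated
elsewhere. The weighted zeta functions and the switching construction
of~\cite{Her14} are not part of the two theorems, and we do not treat them.

Our tools are classical. The trace count goes back to Bowen and
Lanford~\cite{BL70}, and evaluating a block determinant in two ways is the
method of Bass~\cite{Bas92}. Closest to Section~\ref{sec:zeta} are the work
of Watanabe and Fukumizu~\cite{WF11}, who obtain Ihara--Bass formulas by
inverting one small block per edge, and its extension to digraphs by
Ishikawa, Morita, and Sato~\cite{IMS22}. What we add is the use of the
$2\times2$ block itself as the variable, for zeta functions and invasions
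alike. From~\cite{Her14} we take the ideas of eliminating the non-native
vertices and of associativity of invasions, which we apply to arbitrary
complex matrices. Section~\ref{sec:markov} is a shortened form of Herbrich's
argument.

\section{Gluings}\label{sec:glue}

\noindent Let $H$ be a digraph with $n$ vertices and $m$ edges. Let $T$ be
the $n\times2m$ matrix that has two consecutive columns for each edge
$(v,w)$, the unit vector at $v$ followed by the unit vector at $w$. For any
matrix $B$, let $\hat B$ be the block-diagonal matrix with $m$ blocks equal
to $B$.

\begin{defn}
Let $W=\smat{W_0}BCZ$ be a complex matrix whose diagonal blocks are square of
sizes $2$ and $r\geq0$. Its gluing along $H$ is
\[
W\succ H=\mat{T\hat W_0T^T}{T\hat B}{\hat CT^T}{\hat Z}.
\]
\end{defn}

In words, each edge $(v,w)$ carries a copy of $W$ that is indexed by $v$,
$w$, and $r$ indices of its own, and $W\succ H$ is the sum of these copies.
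For $X$ as in Definition~\ref{def:eta}, this gives
\begin{equation}\label{eq:pencil}
X\succ H=T\hat XT^T=t_\up\Dout_H+t_\dn\Din_H+u_\up A_H+u_\dn A_H^T,
\end{equation}
so that $\eta_H(x,X)=\det(xI+(X\succ H))$.

\begin{lem}\label{lem:glue}
If $xI+Z$ is invertible and $W(x)=W_0-B(xI+Z)^{-1}C$, then
\[
\det\bigl(xI+(W\succ H)\bigr)=\det(xI+Z)^m\,\eta_H(x,W(x)).
\]
\end{lem}

\begin{proof}
Apply Schur's formula $\det\smat PQRN=\det(N)\det(P-QN^{-1}R)$. Here
$N=xI+\hat Z$ and $P-QN^{-1}R=xI+T\widehat{W(x)}T^T$.
\end{proof}

From now on, $G$ and $G'$ have $n$ vertices, and we are in one of two cases.
In the \emph{directed case}, they are as in Theorem~\ref{thm:di}, and we put
$H=G$, $H'=G'$, and $\cA=\CC^{2\times2}$. In the \emph{undirected case}, they
are as in Theorem~\ref{thm:un}, we obtain $H$ and $H'$ by choosing one
direction for each undirected edge, and $\cA$ consists of the matrices
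$\smat tuut$, which are those that commute with $\sigma=\smat0110$. In this
case $A_G=A_H+A_H^T$, $D_G=\Dout_H+\Din_H$, and $G=H_\updownarrow$, whence
\begin{equation}\label{eq:orient}
\bar\eta_G(x,t,u)=\eta_H\bigl(x,\smat tuut\bigr),\quad
\zeta^{\up\up}_G(t,u)=\zeta^{\up\dn}_H(t,t,u,u),\quad
(S\succeq G)=(S\succ H).
\end{equation}
Thus, conditions \ref{thm:di}(2) and \ref{thm:un}(4) both say that
\begin{equation}\label{eq:star}
\eta_H(x,X)=\eta_{H'}(x,X)\qquad\text{for all }x\in\CC\text{ and }X\in\cA.
\tag{$*$}
\end{equation}
This forces $m_H=m_{H'}$, because $x^{n-1}$ has coefficient $2m_H$ in
$\eta_H(x,I)$. We show that each remaining condition is equivalent
to~\eqref{eq:star}.

\section{Zeta functions}\label{sec:zeta}

\noindent For $u_\up u_\dn\neq0$, we arrange the arguments of
$\zeta^{\up\dn}_H$ in the matrices
\[
U=\mat{0}{u_\up}{u_\dn}{0}\qquad\text{and}\qquad
Y=\mat{1-t_\dn}{1/u_\dn}{1/u_\up}{1-t_\up}.
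\]

\begin{prop}\label{prop:zeta}
The series $1/\zeta^{\up\dn}_H$ is a polynomial. Wherever $Y$ is defined and
invertible, its value is $\det(UY)^m\,\eta_H(1,-Y^{-1})$.
\end{prop}

\begin{proof}
For edges $e$ and $f$ of $H_\updownarrow$, where $e$ has direction $d$, let
$M_{ef}=u_dt_d$ if $f=\bar e$, let $M_{ef}=u_d$ if $f$ is any other edge that
starts where $e$ ends, and let $M_{ef}=0$ otherwise. The monomial of $\gamma$
in Definition~\ref{def:zeta} is then
$M_\gamma=M_{e_1e_2}M_{e_2e_3}\cdots M_{e_\ell e_1}$. Each closed walk is a
power of exactly one primitive closed walk $\gamma$, and $\gamma$ has
$|\gamma|$ distinct rotations. Hence,
\[
\log\zeta^{\up\dn}_H=\sum_{[\gamma]}\sum_{j\geq1}\frac{M_\gamma^j}{j}
=\sum_{\ell\geq1}\frac{\tr M^\ell}{\ell}=-\log\det(I-M).
\]
List each edge $e$ of $H$ directly before $\bar e$. Then $(T^TT)_{ef}$ is $1$
if $e$ and $f$ start at the same vertex and $0$ otherwise, and the only
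nonzero entry in row $e$ of $\hat U$ is $u_d$ in column $\bar e$. Therefore,
$M=\hat U(T^TT+\hat E)$ with
$E=\mathrm{diag}(t_\dn-1,t_\up-1)=U^{-1}-Y$, and Schur's formula gives
\[
\det(I-M)=\det(U)^m\det(\hat Y-T^TT)=\det(U)^m\det\mat{I}{T}{T^T}{\hat Y}.
\]
The last matrix is $I+(W\succ H)$ for $W=\smat0II{Y-I}$. By
Lemma~\ref{lem:glue}, its determinant is $\det(Y)^m\eta_H(1,-Y^{-1})$.
\end{proof}

\begin{cor}\label{cor:zeta}
In their respective cases, \ref{thm:di}(1) and \ref{thm:un}(1) are equivalent
to~\eqref{eq:star}.
\end{cor}

\begin{proof}
As $H$ has no loops, the coefficient of $t^2u^2$ in
$\zeta^{\up\dn}_H(t,t,u,u)$ counts the cycles $[e,\bar e]$, so it equals
$m_H$. Thus, either side of the claimed equivalence gives $m_H=m_{H'}$.

In the undirected case, we restrict to $t_\up=t_\dn$ and $u_\up=u_\dn$ as
in~\eqref{eq:orient}. In both cases, Proposition~\ref{prop:zeta} applies to a
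dense set of arguments, on which $Y$ runs through all invertible matrices in
$\cA$ with nonzero off-diagonal entries. These matrices are dense in $\cA$
and are permuted by $Y\mapsto-Y^{-1}$. Hence, the zeta functions agree if and
only if $\eta_H(1,\cdot)=\eta_{H'}(1,\cdot)$ on $\cA$, which
is~\eqref{eq:star} by homogeneity.
\end{proof}

\section{Invasions}\label{sec:inv}

\noindent Let $S$ be an invader, assumed symmetric in the undirected case.
For $X\in\CC^{2\times2}$, we have
\begin{equation}\label{eq:assoc}
X\succ(S\succ H)=(X\succ S)\succ H,
\end{equation}
since both sides are the sum of one copy of $X$ for each edge of each copy of
$S$. The choice $X=\smat0100$ gives $A_{S\succ H}=A_S\succ H$.

\begin{prop}\label{prop:inv}
If~\eqref{eq:star} holds, then $\eta_{S\succ H}=\eta_{S\succ H'}$.
\end{prop}

\begin{proof}
Fix $X\in\CC^{2\times2}$ and let $W=X\succ S$. For all but finitely many $x$,
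Lemma~\ref{lem:glue} and~\eqref{eq:assoc} give
\[
\eta_{S\succ H}(x,X)=\det(xI+Z)^{m_H}\,\eta_H(x,W(x)),
\]
and likewise for $H'$. As $m_H=m_{H'}$, it remains to check that
$W(x)\in\cA$ in the undirected case. By~\eqref{eq:pencil}, $W$ commutes with
the permutation matrix $\mathrm{diag}(\sigma,P)$ of an automorphism of $S$
that swaps the native vertices. That is, $\sigma W_0=W_0\sigma$,
$\sigma B=BP$, $PZ=ZP$, and $PC=C\sigma$. Hence, $\sigma$ commutes with
$W(x)$.
\end{proof}

\begin{prop}\label{prop:path}
In the undirected case, let $S$ be an undirected path with native endpoints
and $k$ inner vertices, where $k\geq n$ is even. If
$\chi_{S\succeq G}=\chi_{S\succeq G'}$, then $\bar\eta_G=\bar\eta_{G'}$.
\end{prop}

\begin{proof}
The degree of $\chi_{S\succeq G}$ is $n+km_H$, so $m_H=m_{H'}=m$. Let $p_j$
be the characteristic polynomial of the undirected path with $j$ vertices.
For $W=-A_S$, the matrix $-W(x)$ consists of the four corner entries of the
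inverse of the tridiagonal matrix $xI+Z$. By Cramer's rule, they are
$p_{k-1}/p_k$ on the diagonal and $1/p_k$ off it. Lemma~\ref{lem:glue} and
homogeneity give
\begin{equation}\label{eq:subdiv}
\chi_{S\succeq G}(x)=p_k^{m-n}\,\bar\eta_G(xp_k,-p_{k-1},-1).
\end{equation}
So $F=\bar\eta_G-\bar\eta_{G'}$ satisfies $F(xp_k,-p_{k-1},-1)=0$. This
substitution turns the monomial $x^it^ju^{n-i-j}$ into a polynomial in $x$ of
degree $(k+1)i+(k-1)j$. Since $k+1$ and $k-1$ are coprime and
$0\leq j\leq n<k+1$, the degree determines $j$ and then $i$. Polynomials of
distinct degrees are linearly independent, so $F=0$.
\end{proof}

Formula~\eqref{eq:subdiv} is in~\cite{Her14}, where an earlier proof by
Mnuhin is cited. The degree argument is a variant of Kronecker's
substitution.

\begin{cor}\label{cor:inv}
In their respective cases, each of \ref{thm:di}(3)--(5) and
\ref{thm:un}(5)--(9) is equivalent to~\eqref{eq:star}.
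\end{cor}

\begin{proof}
By Proposition~\ref{prop:inv}, \eqref{eq:star} implies all of them.
Conversely, each of them implies \ref{thm:di}(5) or one of
\ref{thm:un}(7)--(9) by specialization, and Proposition~\ref{prop:path}
settles \ref{thm:un}(7). If $S$ has two vertices, then
$\chi_{S\succ H}(x)=\eta_H(x,-A_S)$. A polynomial that vanishes at all tuples
of negative integers is zero, so \ref{thm:di}(5) implies~\eqref{eq:star}. For
the same reason, \ref{thm:un}(8) and \ref{thm:un}(9) give
$\bar\eta_G=\bar\eta_{G'}$ on the planes $u=-1$ and $t=-1$, respectively, and
hence everywhere by homogeneity.
\end{proof}

\section{Markov chains}\label{sec:markov}

\noindent We are in the undirected case. Let $f_G(y)=\prod_v(y+d_v)$, where
$d_v$ is the degree of the vertex $v$ in $G$. Clearing the inverse in the
definition of $\mu_G$ yields
\begin{equation}\label{eq:markov}
f_G(a+b)\,\mu_G(x,a,b)=\bar\eta_G(a+x(a+b),x,1).
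\end{equation}

\begin{prop}\label{prop:markov}
Conditions \ref{thm:un}(2), \ref{thm:un}(3), and \ref{thm:un}(4) are
equivalent.
\end{prop}

\begin{proof}
Since $f_G(y)=\bar\eta_G(y,1,0)$, we get (4)$\Rightarrow$(2)
from~\eqref{eq:markov}, and (2)$\Rightarrow$(3) is trivial. Assume~(3). As
$A_G$ has zero diagonal, the coefficient of $x^{n-1}$ in $\mu_G(x,a,c)/a$ is
$\sum_v(a+c+d_v)^{-1}$. The poles and residues of this function of $a$ give
the degrees and their multiplicities, so $f_G=f_{G'}$. For $x\neq-1$, the
number $a+x(a+c)$ takes every value as $a$ varies. Thus,
\eqref{eq:markov} with $b=c$ shows that
$\bar\eta_G(y,x,1)=\bar\eta_{G'}(y,x,1)$ for all $y$ and all $x\neq-1$, and
(4) follows by continuity and homogeneity.
\end{proof}

Together with Corollaries~\ref{cor:zeta} and~\ref{cor:inv}, this proves
Theorems~\ref{thm:di} and~\ref{thm:un}.

\end{document}
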